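\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\title[Virasoro tensor categories]{A short proof of the structure theorem for Virasoro tensor categories at central charge $13-6p-6p^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 17B68, 17B69, 18M15, 81R10}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tens}{\boxtimes}
\DeclareMathOperator{\Hom}{Hom}
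\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\cO_c$ be the braided tensor category of $C_1$-cofinite Virasoro modules at central charge $c=13-6p-6p^{-1}$, where $p>1$ is an integer. McRae and Yang proved that $\cO_c$ is rigid, constructed projective covers of its simple objects in a natural tensor subcategory, and decomposed all tensor products of simple objects. We give a short proof of these three results. A single identity among braids on three strands yields both the lower bounds on fusion products and the rigidity of a tensor generator. The proof solves no differential equation, uses no extension of the Virasoro vertex operator algebra and no general rigidity theorem, and computes with only one singular vector, of degree $2$.
\end{abstract}

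\maketitle

\tableofcontents

\section{Introduction}

Fusion of Virasoro modules is a basic operation in two-dimensional conformal field theory. Its mathematical model is the tensor product of Huang, Lepowsky and Zhang \cite{HLZ}. By \cite{CJORY}, this product makes the category $\cO_c$ of $C_1$-cofinite Virasoro modules of any central charge $c$ into a braided tensor category.

Throughout this paper, $c=13-6p-6p^{-1}$ for an integer $p>1$. Then $\cO_c$ is not semisimple, and its simple objects are modules $\cL_{r,s}$ with $r\geq1$ and $1\leq s\leq p$. Their fusion products were predicted by Gaberdiel and Kausch \cite{GaK}. The prediction is part of the following theorem of McRae and Yang \cite[Theorem 1.1]{MY}, which Gannon and Negron \cite{GN} later used to relate these modules to quantum $SL(2)$. Let $\cO_c^0\subseteq\cO_c$ be the full subcategory of modules having trivial monodromy with every $\cL_{2n+1,1}$, $n\geq0$.

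\begin{thm}\label{thm:main}
For every integer $p>1$, the following hold.
\begin{enumerate}
\item The category $\cO_c$ is rigid, the dual of a module being its contragredient, and $\theta=e^{2\pi iL_0}$ is a ribbon twist.
\item The category $\cO_c^0$ is a ribbon tensor subcategory of $\cO_c$. It contains each $\cL_{r,s}$, and $\cL_{r,s}$ has a projective cover $\cP_{r,s}$ in $\cO_c^0$.
\item For $r,r'\geq1$ and $1\leq s,s'\leq p$,
\begin{equation*}
\cL_{r,s}\tens\cL_{r',s'}\cong\bigoplus_{\substack{k=|r-r'|+1\\ k+r+r'\ \mathrm{odd}}}^{r+r'-1}\bigg(\bigoplus_{\substack{\ell=|s-s'|+1\\ \ell+s+s'\ \mathrm{odd}}}^{\min(s+s'-1,\,2p-1-s-s')}\cL_{k,\ell}\ \oplus\bigoplus_{\substack{\ell=2p+1-s-s'\\ \ell+s+s'\ \mathrm{odd}}}^{p}\cP_{k,\ell}\bigg),
\end{equation*}
where a sum over an empty range is zero.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof. We also recover the Loewy structure of $\cP_{r,s}$ and the fact that $\cL_{1,2}$ generates $\cO_c^0$.

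The proof in \cite{MY} draws on several theories. Intertwining operators are constructed from Zhu bimodules \cite{Li}. Rigidity of $\cL_{1,2}$ comes from connection formulas for hypergeometric functions. The modules $\cL_{r,1}$ are treated through the doublet algebra and the theory of compact orbifolds. Projectivity requires a theorem of Gorelik and Kac \cite{GoK} and a calculation with a singular vector of degree $3$, after which the projective covers are built one at a time.

Part (1) now has a second proof. Etingof and Penneys \cite{EP} showed that non-negligible objects of moderate growth in a braided category are rigid. McRae \cite{McR} recently removed non-negligibility for pivotal braided r-categories with simple unit, and deduced rigidity of $C_1$-cofinite modules for a large class of vertex operator algebras. That argument combines a rigidity criterion, the linear independence of $n!$ braids on $n$ strands, and a growth estimate. It is far more general than ours, but it does not give fusion rules or projective objects. To our knowledge, parts (2) and (3) have so far rested on the arguments of \cite{MY}.

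We use none of the results in the last two paragraphs. Apart from textbook category theory, our inputs are the structure of Verma modules and the existence of the tensor product with its formal properties; they are listed in Section \ref{sec:prelim}. Put $\cX=\cL_{1,2}$. The proof has four steps.

In Section \ref{sec:fusion}, we compute $\cX\tens\cL_{r,s}$ for $s<p$, before anything is known about rigidity. The upper bounds are familiar: they are Nahm's inequality \cite{Na, Mi} and the quadratic relation imposed by the singular vector of $\cX$, used in this setting in \cite{GaK, FZ, MY, MS}. We reprove them in the form we need. The lower bounds come from Lemma \ref{lem:braid}, which says that a scalar monodromy with $\cX$ must be $\pm1$. Thus we never have to construct an intertwining operator.

In Section \ref{sec:rigid}, the same lemma shows that $\cX$ is rigid: otherwise $e^{\pi i/p}$ would be $\pm1$. The idea of extracting rigidity from the braiding is due to \cite{EP}; our lemma is closer in form to Vafa's relations among twists \cite{Va}. Rigidity then passes to all of $\cO_c$ by a two-out-of-three argument, as in \cite[Section 4]{EP}. The fusion rules of the $\cL_{r,1}$ follow from a calculation in the Grothendieck ring.

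In Section \ref{sec:proj}, one adjunction isomorphism between $\Ext^1$ groups shows that $\cL_{1,p}$ is projective in $\cO_c^0$. The idea of detecting its bad extension by tensoring with $\cL_{3,1}$ is from \cite{MY}. The adjunction replaces both the degree-$3$ calculation and the appeal to \cite{GoK}.

In Section \ref{sec:formulas}, part (3) reduces to the Clebsch--Gordan formula, in the way familiar from tilting modules for quantum $\mathfrak{sl}_2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Virasoro algebra}

Let $L_n$, $n\in\ZZ$, be the usual generators of the Virasoro algebra, and let $\cV ir_-$ be the span of those with $n<0$. Weight spaces $W_{[h]}$ are generalized eigenspaces of $L_0$. For $r,s\in\ZZ$, let $\cV_{r,s}$ be the Verma module of central charge $c$ and lowest weight
\begin{equation*}
h_{r,s}=\frac{(pr-s)^2-(p-1)^2}{4p}.
\end{equation*}
The pairs with $r\geq1$ and $1\leq s\leq p$ give each value $pr-s\geq0$ exactly once. Their weights are therefore distinct, and $h_{1,p}$ is the smallest. For these pairs, $\cL_{r,s}$ denotes the simple quotient of $\cV_{r,s}$. We set $\cL_{r,0}=\cL_{0,s}=0$. We need two classical facts \cite{FF, As}; see also \cite[Chapter 5]{IK} and \cite[Section 2.2]{CJORY}.
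\begin{enumerate}
\item[(V1)] The reducible Verma modules are the $\cV_{r,s}$ with $r\geq1$, $1\leq s\leq p$. The non-zero submodules of $\cV_{r,s}$ form a single chain:
\begin{equation*}
\cV_{r,s}\supset\cV_{r+1,p-s}\supset\cV_{r+2,s}\supset\cdots\quad(s<p),\qquad
\cV_{r,p}\supset\cV_{r+2,p}\supset\cV_{r+4,p}\supset\cdots.
\end{equation*}
The maximal proper submodule begins in degree $rs$.
\item[(V2)] In a singular vector of degree $n$ in a Verma module, the coefficient of $L_{-1}^n$ is non-zero.
\end{enumerate}
The Virasoro vertex operator algebra is $V_c=\cL_{1,1}$. A lowest-weight vector $v$ of $\cX=\cL_{1,2}$ satisfies
\begin{equation}\label{eqn:null}
pL_{-1}^2v=L_{-2}v.
\end{equation}

For a module $W$, put $C_1(W)=\sum_{n\geq2}L_{-n}W$ and $d(W)=\dim W/C_1(W)$. The category $\cO_c$ consists of the grading-restricted generalized $V_c$-modules with $d(W)<\infty$. Equivalently, it consists of the finite-length modules with composition factors among the $\cL_{r,s}$ \cite[Section 3]{CJORY}. From now on, all modules other than Verma modules lie in $\cO_c$. Each splits as a direct sum according to its weights modulo $\ZZ$. The contragredient $W\mapsto W'$ is an exact duality of $\cO_c$ that fixes every simple module.

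\begin{lem}\label{lem:d}
Let $r\geq 1$ and $1\leq s\leq p$, and let $W$ be the quotient of $\cV_{r,s}$ by a proper submodule beginning in degree $n$. Then $d(W)=n$. In particular $d(W)\geq rs$, with equality if and only if $W\cong\cL_{r,s}$.
\end{lem}
\begin{proof}
If $w$ generates $\cV_{r,s}$, the vectors $L_{-1}^kw$ give a basis of $\cV_{r,s}/C_1(\cV_{r,s})$. By (V1) and (V2), the image of the submodule is spanned by those with $k\geq n$.
\end{proof}

\begin{lem}\label{lem:ss}
A self-contragredient module with no repeated composition factor is semisimple.
\end{lem}
\begin{proof}
A simple submodule $L\subseteq W$ is also a quotient of $W$. The composite $L\to W\to L$ is non-zero because $L$ occurs only once. So $W\cong L\oplus W_1$. By the Krull--Schmidt theorem $W_1$ is self-contragredient, and we induct on the length.
\end{proof}

We will apply this to the \emph{heart} $\Rad W/\Soc W$ of a module with $\Soc W\subseteq \Rad W$. The heart is self-contragredient if $W$ is.

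\subsection{The tensor category \texorpdfstring{$\cO_c$}{Oc}}

By \cite[Theorem 4.2.6]{CJORY}, the construction of \cite{HLZ} makes $\cO_c$ a braided monoidal category with product $\tens$, unit $V_c$, and braiding $\cR$. We suppress unit and associativity isomorphisms, and we write $\cR^2_{A,B}=\cR_{B,A}\circ\cR_{A,B}$ for the monodromy. We use three general properties of this structure.
\begin{enumerate}
\item[(T1)] There is a bilinear map $(a,b)\mapsto a\tens b$ from $A\times B$ to $\prod_h(A\tens B)_{[h]}$, and the weight components of its values span $A\tens B$ \cite[Part III, Proposition 4.23]{HLZ}. Its Jacobi identity gives, for $n\in\ZZ$,
\begin{align}
L_n(a\tens b)&=a\tens L_nb+\sum_{j\geq0}\binom{n+1}{j}(L_{j-1}a)\tens b,\label{eqn:comm}\\
(L_na)\tens b&=\sum_{j\geq0}(-1)^j\binom{n+1}{j}\big(L_{n-j}(a\tens b)+(-1)^n\,a\tens L_{j-1}b\big).\label{eqn:iter}
\end{align}
\item[(T2)] The natural automorphism $\theta=e^{2\pi iL_0}$ satisfies $\theta_{A\tens B}=\cR^2_{A,B}\circ(\theta_A\tens\theta_B)$ and $\theta_{A'}=(\theta_A)'$.
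\item[(T3)] There is an isomorphism $\Hom(Z\tens A,V_c)\cong\Hom(Z,A')$, natural in $Z$ and $A$.
\end{enumerate}
For (T2) and (T3), see \cite[Theorem 2.12]{ALSW}. Property (T3) is just the symmetry of intertwining operators together with $V_c'\cong V_c$. Let $e_A:A'\tens A\to V_c$ be the map corresponding to $\Id_{A'}$.

Put $[A,B]=(A\tens B')'$. Two applications of (T3) give
\begin{equation}\label{eqn:closed}
\Hom(Z\tens A,B)\cong\Hom(Z\tens A\tens B',V_c)\cong\Hom(Z,[A,B]).
\end{equation}
Hence $\tens$ is right exact. Permuting the factors in the middle term also gives
\begin{equation}\label{eqn:sym}
\Hom(\cX\tens A,B)\cong\Hom(\cX\tens B,A)\qquad\text{for simple }A,B.
\end{equation}

\section{First results on Virasoro fusion}\label{sec:fusion}

\subsection{Upper bounds}

We first bound the size of a tensor product and the weights of its generators.

\begin{prop}\label{prop:upper}
\leavevmode
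\begin{enumerate}
\item For all $A$ and $B$, we have $d(A\tens B)\leq d(A)\,d(B)$.
\item For $W=\cX\tens\cL_{r,s}$, there is an exact sequence $0\to W^+\to W\to W^-\to0$ in which $W^\pm$ is a quotient, possibly zero, of $\cV_{r,s\pm1}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $W=A\tens B$, and let $\beta(a,b)$ be the image of $a\tens b$ in the finite-dimensional graded space $W/C_1(W)$. By \eqref{eqn:comm},
\begin{equation}\label{eqn:L0}
L_0\beta(a,b)=\beta(L_{-1}a,b)+\beta(L_0a,b)+\beta(a,L_0b).
\end{equation}
So the span of the values of $\beta$ is graded, and by (T1) it is all of $W/C_1(W)$. For $n\leq-2$, formulas \eqref{eqn:comm} and \eqref{eqn:iter} become
\begin{align}
\beta(a,L_nb)&=-\sum_{j\geq0}\binom{n+1}{j}\beta(L_{j-1}a,b),\nonumber\\
\beta(L_na,b)&=\sum_{j\geq0}(-1)^{n+j}\binom{n+1}{j}\beta(a,L_{j-1}b).\label{eqn:reduce}
\end{align}
For homogeneous $a,b$, the arguments on the left have total weight at least $\wt a+\wt b+2$, and those on the right have total weight at most $\wt a+\wt b+1$. Choose graded complements $A_0$ of $C_1(A)$ and $B_0$ of $C_1(B)$. Induction on total weight shows that $\beta(A_0,B_0)$ spans $W/C_1(W)$.

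(2) Let $v\in\cX$ and $w\in\cL_{r,s}$ be lowest-weight vectors, and now take the values of $\beta$ in the smaller quotient $T=W/\cV ir_-W$. By the proof of (1), $T$ is spanned by the vectors $\beta(L_{-1}^jv,L_{-1}^kw)$. In $T$, formula \eqref{eqn:comm} gives $\beta(a,L_{-1}b)=-\beta(L_{-1}a,b)$. With $D=L_0-h_{1,2}-h_{r,s}$, formula \eqref{eqn:L0} gives
\begin{equation*}
\beta(L_{-1}^{j+1}v,w)=(D-j)\beta(L_{-1}^jv,w).
\end{equation*}
Thus $T=\CC[L_0]t$, where $t=\beta(v,w)$. By \eqref{eqn:null} and \eqref{eqn:reduce},
\begin{equation*}
pD(D-1)t=\beta(L_{-2}v,w)=\beta(v,L_{-1}w)+h_{r,s}t=(h_{r,s}-D)t.
\end{equation*}
The roots of this quadratic in $D$ are
\begin{equation}\label{eqn:delta}
\delta_\pm=\frac{p-1\mp(pr-s)}{2p}=h_{r,s\pm1}-h_{1,2}-h_{r,s}.
\end{equation}
So $(L_0-h_{r,s+1})(L_0-h_{r,s-1})$ kills $T$.

Homogeneous lifts of a basis of $T$ generate $W$ under $\cV ir_-$. Since $h_{r,s-1}-h_{r,s+1}=r-s/p\geq0$, all weights of $W$ are at least $h_{r,s+1}$, and $W_{[h_{r,s+1}]}$ embeds in $T$. Hence $(L_0-h_{r,s-1})t$ lifts to a vector of weight $h_{r,s+1}$ that is singular or zero. Let $W^+$ be the submodule it generates, and put $W^-=W/W^+$. Then $W^-/\cV ir_-W^-$ has dimension at most $1$ and weight $h_{r,s-1}$, so $W^-$ is a quotient of $\cV_{r,s-1}$.
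\end{proof}

\subsection{Lower bounds}

Fix a non-zero map $e:\cX\tens\cX\to V_c$. By (T3) it exists and is unique up to scale, and it is surjective because $V_c$ is simple. The next lemma is the key to both the lower bounds and rigidity.

\begin{lem}\label{lem:braid}
Let $A\neq0$ and $\lambda\in\CC$. If
\begin{equation*}
(e\tens\Id_A)\circ(\Id_\cX\tens\cR^2_{\cX,A})=\lambda\,(e\tens\Id_A),
\end{equation*}
then $\lambda^2=1$.
\end{lem}
\begin{proof}
Put $f=e\tens\Id_A$. It is surjective by right exactness, so $f\neq0$. Let $\sigma_j$ denote the braiding of the factors in positions $j$ and $j+1$. The hexagon axioms and the braid relation give
\begin{equation*}
\cR^2_{\cX\tens\cX,A}=\sigma_2\sigma_1^2\sigma_2=\sigma_1^{-1}\sigma_2^2\,\sigma_1\,\sigma_2^2.
\end{equation*}
In the last word, $\sigma_1=\cR_{\cX,\cX}\tens\Id_A$ and $\sigma_2^2=\Id_\cX\tens\cR^2_{\cX,A}$. Uniqueness of $e$ gives $f\sigma_1=\mu f$ for a scalar $\mu\neq0$, and $f\sigma_2^2=\lambda f$ by hypothesis. Since $V_c$ has trivial monodromy with $A$, naturality gives
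\begin{equation*}
f=f\circ\cR^2_{\cX\tens\cX,A}=\mu^{-1}\lambda\mu\lambda\,f=\lambda^2f.\qedhere
\end{equation*}
\end{proof}

\begin{cor}\label{cor:lower}
In Proposition \ref{prop:upper}(2), $W^-\neq0$ if $s\neq1$, and $W^+\neq0$ if $s\neq p-1$.
\end{cor}
\begin{proof}
If $W^\mp=0$, then (T2) shows that $\cR^2_{\cX,\cL_{r,s}}$ is the scalar $e^{2\pi i\delta_\pm}$. By \eqref{eqn:delta}, its square is $e^{2\pi i(\pm s-1)/p}$. So Lemma \ref{lem:braid} forces $s\equiv\pm1\pmod p$.
\end{proof}

The two bounds now match. Write $\cQ_r=\cX\tens\cL_{r,p}$.

\begin{thm}\label{thm:X}
For $r\geq1$ and $1\leq s\leq p-1$,
\begin{equation*}
\cX\tens\cL_{r,s}\cong\cL_{r,s-1}\oplus\cL_{r,s+1}.
\end{equation*}
Moreover, $\cQ_r/\Rad\cQ_r\cong\cL_{r,p-1}$.
\end{thm}
\begin{proof}
Let $W=\cX\tens\cL_{r,s}$ with $s<p$. Since $h_{r,s-1}-h_{r,s+1}\notin\ZZ$, we have $W\cong W^+\oplus W^-$. Proposition \ref{prop:upper}(1) and Lemma \ref{lem:d} then give
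\begin{equation}\label{eqn:count}
d(W^+)+d(W^-)\leq2rs.
\end{equation}
If $s=1$, then $W^-$ is a quotient of $\cV_{r,0}=\cV_{r+1,p}$. Since $(r+1)p>2r$, it is zero. Thus $\cX\tens\cL_{r,1}$ is a quotient of $\cV_{r,2}$ for every $r$.

By Corollary \ref{cor:lower}, $\cQ_r\neq0$. Let $L$ be any simple quotient of $\cQ_r$. Its lowest weight is $h_{r,p\pm1}$, so either $L\cong\cL_{r,p-1}$, or $r\geq2$ and $L\cong\cL_{r-1,1}$. By \eqref{eqn:sym}, $\cL_{r,p}$ is a quotient of $\cX\tens L$. This rules out $\cL_{r-1,1}$, because $\cL_{r,p}$ is not a quotient of $\cV_{r-1,2}$. Hence $L\cong\cL_{r,p-1}$, and $\cL_{r,p}$ is a quotient of $\cX\tens\cL_{r,p-1}$. So $W^+\neq0$ for $s=p-1$ as well.

Corollary \ref{cor:lower} and Lemma \ref{lem:d} now give $d(W^\pm)\geq r(s\pm1)$ for all $s<p$. By \eqref{eqn:count} both are equalities, so $W^\pm\cong\cL_{r,s\pm1}$. Finally, \eqref{eqn:sym} shows that $\Hom(\cQ_r,\cL_{r,p-1})$ is one-dimensional, which proves the last claim.
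\end{proof}

\section{Rigidity and some fusion rules}\label{sec:rigid}

\subsection{Rigidity of \texorpdfstring{$\cL_{1,2}$}{L(1,2)}}

We find a coevaluation inside the image of the monodromy minus one of its eigenvalues.

\begin{thm}\label{thm:Xrigid}
The module $\cX$ is rigid and self-dual.
\end{thm}
\begin{proof}
Put $W=\cX\tens\cX$ and $\lambda=e^{2\pi i(h_{1,3}-2h_{1,2})}=e^{\pi i/p}$. Since $\lambda^2\neq1$, Lemma \ref{lem:braid} shows that $N=\cR^2_{\cX,\cX}-\lambda\,\Id_W$ satisfies
\begin{equation}\label{eqn:N}
(e\tens\Id_\cX)\circ(\Id_\cX\tens N)\neq0.
\end{equation}
We claim that the image of $N$ is isomorphic to $V_c$. If $p\geq3$, this is clear: $W\cong V_c\oplus\cL_{1,3}$, and $N$ vanishes on $\cL_{1,3}$.

Let $p=2$. Then $W^+$ and $W^-$ are quotients of $\cV_{1,1}$, and $N=\lambda(\theta_W-\Id_W)$ has image in $W^+$. As $N\neq0$ and $W_{[0]}$ generates $W$, some $u\in W_{[0]}$ has $L_0u\neq0$. Then $L_0u$ generates $W^+$, and
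\begin{equation*}
L_1L_{-1}u=2L_0u\neq0,\qquad L_1L_{-1}(L_0u)=0.
\end{equation*}
So $L_{-1}u\notin W^+$, which means $W^-\not\cong V_c$. By (V1) and Lemma \ref{lem:d}, $d(W^-)\geq h_{3,1}=3$. Since $d(W)\leq4$, the image of $W^+$ in $W/C_1(W)$ has dimension at most $1$. But $C_1(W)$ has no vectors of weight $0$ or $1$. Hence $W^+_{[1]}=0$ and $W^+\cong V_c$, proving the claim.

Thus $N$ factors through a map $\iota:V_c\to\cX\tens\cX$. By \eqref{eqn:N}, the endomorphism $(e\tens\Id)\circ(\Id\tens\iota)$ of $\cX$ is non-zero, and we rescale $\iota$ to make it the identity. The other composite $z=(\Id\tens e)\circ(\iota\tens\Id)$ is a scalar, and
\begin{equation*}
e\circ(\Id\tens z)=(e\tens e)\circ(\Id\tens\iota\tens\Id)=e.
\end{equation*}
So $z$ is the identity too.
\end{proof}

It follows that the functor $\cX\tens\bullet$ is exact and adjoint to itself. Also $(\cX\tens A)'\cong\cX\tens A'$ for every $A$, since both modules represent $\Hom(\bullet\tens\cX\tens A,V_c)$.

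\subsection{Rigidity of \texorpdfstring{$\cO_c$}{Oc}}

The modules $\cQ_r$ let us pass from $r$ to $r+1$.

\begin{prop}\label{prop:Q}
The module $\cQ_r$ has head and socle $\cL_{r,p-1}$, and heart $\cL_{r-1,1}\oplus\cL_{r+1,1}$.
\end{prop}
\begin{proof}
Write $W=\cQ_r$ and $L=\cL_{r,p-1}$. The head of $W$ is $L$ by Theorem \ref{thm:X}. Since $W$ is self-contragredient, its socle is $L$ too. Both $W^+$ and $W^-$ are non-zero by Corollary \ref{cor:lower}.

The submodule $W^+$ is a quotient of $\cV_{r,p+1}$ with socle $L$. Now $\cV_{r,p+1}$ is $\cV_{1,p-1}$ if $r=1$ and $\cV_{r-1,1}$ if $r\geq2$. In both cases (V1) gives $W^+/L\cong\cL_{r-1,1}$. The composition factors of the uniserial module $W^-$ form an initial segment of $L,\cL_{r+1,1},\cL_{r+2,p-1},\dots$. So the heart of $W$ has no repeated factor, and it is semisimple by Lemma \ref{lem:ss}. Its quotient $\Rad W^-$ is therefore $0$ or $\cL_{r+1,1}$.

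It remains to see that $\cL_{r+1,1}$ does occur. Tensor $\cX$ with the length-$2$ module $\cK=\cV_{r,p-1}/\cV_{r+2,p-1}$ to get an exact sequence
\begin{equation*}
0\longrightarrow\cL_{r+1,2}\longrightarrow\cX\tens\cK\longrightarrow\cL_{r,p-2}\oplus\cL_{r,p}\longrightarrow0.
\end{equation*}
Since $h_{r+1,2}-h_{r,p}=(p-1)(pr-1)/p\notin\ZZ$, the summand $\cL_{r,p}$ lifts to a submodule of $\cX\tens\cK$. Adjunction gives a non-zero map $W\to\cK$. Its image is not the submodule $\cL_{r+1,1}$, because $W$ has head $L$. So the map is surjective.
\end{proof}

The next lemma is known in greater generality \cite[Section 4]{EP}; see also \cite[Theorem 4.4.1]{CMY} for extensions, and \cite{BD} for the criterion used in the proof. Finite length allows a quick argument.

\begin{lem}\label{lem:23}
Direct summands of rigid modules are rigid. If two terms of an exact sequence $0\to A_1\to A_2\to A_3\to0$ are rigid, so is the third. The dual of a rigid module $A$ is $A'$, with evaluation $e_A$.
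\end{lem}
\begin{proof}
Let $\phi_{A,B}:B\tens A'\to[A,B]$ correspond to $\Id_B\tens e_A$ under \eqref{eqn:closed}. It is natural in $A$ and $B$. Composition with $\phi_{A,B}$ is the map
\begin{equation*}
\Hom(Z,B\tens A')\longrightarrow\Hom(Z\tens A,B),\qquad g\longmapsto(\Id_B\tens e_A)\circ(g\tens\Id_A).
\end{equation*}
If $A$ is rigid, its dual represents $\Hom(\bullet\tens A,V_c)$ and so is $(A',e_A)$. Then these maps are bijective, and every $\phi_{A,B}$ is invertible.

Conversely, suppose $\phi_{A,A}$ is invertible. Then some $\iota:V_c\to A\tens A'$ satisfies $(\Id\tens e_A)\circ(\iota\tens\Id)=\Id_A$. The other composite $z=(e_A\tens\Id)\circ(\Id\tens\iota)$ satisfies $e_A\circ(z\tens\Id)=e_A$, so $z=\Id_{A'}$ by (T3). Thus $A$ has a left dual, and by the braiding a right dual. As $\phi$ is additive, the claim about summands follows.

The source and target of $\phi_{A,A}:A\tens A'\to(A\tens A')'$ have the same length. So $A$ is rigid as soon as $\phi_{A,A}$ is injective or surjective. Now consider the commutative diagram with exact rows
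\begin{equation*}
\xymatrix@R=1.6pc{
& B\tens A_3'\ar[r]\ar[d] & B\tens A_2'\ar[r]\ar[d] & B\tens A_1'\ar[r]\ar[d] & 0\\
0\ar[r] & [A_3,B]\ar[r] & [A_2,B]\ar[r] & [A_1,B] &
}
\end{equation*}
whose vertical maps are the $\phi_{A_j,B}$. If two of these are invertible, the snake lemma shows that the third is injective or surjective. Take $B$ to be the third module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The unit $\cL_{1,1}$ is rigid. Suppose $\cL_{r,1}$ is rigid. Tensor products of rigid modules are rigid, so Theorems \ref{thm:X} and \ref{thm:Xrigid} show successively that $\cL_{r,2},\dots,\cL_{r,p}$ and $\cQ_r$ are rigid. By Proposition \ref{prop:Q} and Lemma \ref{lem:23}, so are $\Rad\cQ_r$, the heart of $\cQ_r$, and its summand $\cL_{r+1,1}$. Hence all simple modules are rigid. By Lemma \ref{lem:23} and induction on length, so are all modules.

Naturality in (T3) identifies dual morphisms with contragredient morphisms. So (T2) says that $\theta$ is a ribbon twist.
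\end{proof}

In particular, $\tens$ is exact and $(A\tens B)'\cong A'\tens B'$.

\subsection{Some fusion rules}

Let $G$ be the Grothendieck ring of $\cO_c$, with classes $[A]$. Let $G^\oplus$ be the split Grothendieck ring, with classes $\langle A\rangle$. By the Krull--Schmidt theorem, $\langle A\rangle=\langle B\rangle$ implies $A\cong B$. We make both rings algebras over the polynomial ring $\ZZ[z+z^{-1}]$ by sending $z+z^{-1}$ to the class of $\cX$. Put
\begin{equation*}
\chi_n=\chi_n(z)=\frac{z^n-z^{-n}}{z-z^{-1}},\qquad I(m,n)=\{|m-n|+1,\ |m-n|+3,\ \dots,\ m+n-1\}.
\end{equation*}
We will use the elementary identities
\begin{equation}\label{eqn:chi}
(z^j+z^{-j})\chi_n=\chi_{n-j}+\chi_{n+j},\qquad\chi_m\chi_n=\sum_{k\in I(m,n)}\chi_k.
\end{equation}
Theorem \ref{thm:X} and induction on $s$ give
\begin{equation}\label{eqn:Lclass}
\langle\cL_{r,s}\rangle=\chi_s\langle\cL_{r,1}\rangle\qquad(1\leq s\leq p).
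\end{equation}

\begin{prop}\label{prop:r}
For $r,r'\geq1$ and $1\leq s\leq p$, we have $[\cL_{r,s}]=\chi_r(z^p)\chi_s(z)$ and
\begin{equation*}
\cL_{r,1}\tens\cL_{r',s}\cong\bigoplus_{k\in I(r,r')}\cL_{k,s}.
\end{equation*}
\end{prop}
\begin{proof}
Since $(z+z^{-1})\chi_p-2\chi_{p-1}=z^p+z^{-p}$, Proposition \ref{prop:Q} and \eqref{eqn:Lclass} give
\begin{equation*}
(z^p+z^{-p})[\cL_{r,1}]=[\cL_{r-1,1}]+[\cL_{r+1,1}].
\end{equation*}
So $[\cL_{r,1}]=\chi_r(z^p)$, and the first claim follows. By \eqref{eqn:chi}, the composition factors of $\cL_{r,1}\tens\cL_{r',s}$ are the $\cL_{k,s}$ with $k\in I(r,r')$, each occurring once. This module is self-contragredient, so Lemma \ref{lem:ss} applies.
\end{proof}

\section{Projective modules}\label{sec:proj}

\subsection{The tensor subcategory \texorpdfstring{$\cO_c^0$}{Oc0}}

Recall that $A$ lies in $\cO_c^0$ if $\cR^2_{A,\cL_{2n+1,1}}=\Id$ for all $n\geq0$. The hexagon axioms show that $\cO_c^0$ is closed under tensor products. Naturality of $\cR$ and exactness of $\tens$ show that it is closed under direct sums and subquotients.

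By (T2) and \eqref{eqn:delta}, the monodromy on $\cX\tens\cL_{2n+1,1}\cong\cL_{2n+1,2}$ is $e^{-2\pi in}=1$. So $\cX$ lies in $\cO_c^0$. By Theorem \ref{thm:X} and Proposition \ref{prop:Q}, every simple module is a subquotient of a tensor power of $\cX$, and hence lies in $\cO_c^0$ as well.

In the next two proofs, $\Ext^1$ is taken in $\cO_c$.

\begin{lem}\label{lem:self}
If $L$ is simple, then $\dim\Ext^1(L,L)\leq1$, and a self-extension of $L$ on which $\theta$ is a scalar splits.
\end{lem}
\begin{proof}
Let $0\to L\to E\to L\to0$ be exact, and let $h$ be the lowest weight of $L$. The map $\theta_E-e^{2\pi ih}$ induces a scalar $\nu(E)$ from the quotient $L$ to the submodule $L$. Since $\theta$ is natural, $\nu$ is a linear functional on $\Ext^1(L,L)$.

If $\nu(E)=0$, then $L_0$ is diagonalizable on $E$. A vector of $E_{[h]}$ outside the submodule $L$ then generates a quotient of a Verma module. This quotient does not contain $L_{[h]}$, so it is a complement to $L$. Thus $\nu$ is injective.
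\end{proof}

\begin{thm}\label{thm:St}
The module $\cL_{1,p}$ is projective in $\cO_c^0$.
\end{thm}
\begin{proof}
By induction on length, it is enough to show that no non-split extension $0\to L\to E\to\cL_{1,p}\to0$ with $L$ simple lies in $\cO_c^0$. If $L\not\cong\cL_{1,p}$, all weights of $L$ exceed $h_{1,p}$. Then $E_{[h_{1,p}]}$ is spanned by a singular vector, which generates $E$ because the extension does not split. By (V1), $E$ is isomorphic to $\cK=\cV_{1,p}/\cV_{5,p}$. So we must show that $\Ext^1(\cL_{1,p},\cL_{1,p})=0$ and that $\cK$ is not in $\cO_c^0$.

The functor $F=\cL_{3,1}\tens\bullet$ is exact and adjoint to itself. By Proposition \ref{prop:r}, $F(\cL_{1,p})\cong\cL_{3,p}$ and $F(\cL_{3,p})\cong\cL_{1,p}\oplus\cL_{3,p}\oplus\cL_{5,p}$. Adjunction therefore gives an isomorphism
\begin{equation}\label{eqn:ext}
\Ext^1(\cL_{1,p},\ \cL_{1,p}\oplus\cL_{3,p}\oplus\cL_{5,p})\cong\Ext^1(\cL_{3,p},\cL_{3,p}).
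\end{equation}
It sends an extension $E$ to the pushout of $F(E)$ along the counit $F(F(\cL_{3,p}))\to\cL_{3,p}$. The counit is surjective, so this pushout is a quotient of $F(E)$.

The right side of \eqref{eqn:ext} has dimension at most $1$, while $\cK$ gives a non-zero class in $\Ext^1(\cL_{1,p},\cL_{3,p})$. Hence $\Ext^1(\cL_{1,p},\cL_{1,p})=0$.

Now apply \eqref{eqn:ext} to the non-split extension $E=\cL_{1,p}\oplus\cK\oplus\cL_{5,p}$. We find that $F(E)$ has a non-split self-extension of $\cL_{3,p}$ as a quotient. By Lemma \ref{lem:self}, $\theta_{F(E)}$ is not a scalar. But $\theta_E$ is a scalar, since $L_0$ is diagonalizable on $E$ with eigenvalues in $h_{1,p}+\ZZ$. So by (T2), $E$ has non-trivial monodromy with $\cL_{3,1}$. As the simple summands of $E$ lie in $\cO_c^0$, the module $\cK$ does not.
\end{proof}

\subsection{Projective covers}

One projective module produces all the others.

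\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
If $P$ is projective in $\cO_c^0$ and $L$ is simple, then $L\tens P$ is projective, because $\Hom(L\tens P,\bullet)\cong\Hom(P,L\tens\bullet)$. In particular, $\cL_{r,p}\cong\cL_{r,1}\tens\cL_{1,p}$ is projective. By Theorem \ref{thm:X}, the projective module $\cX^{\tens(p-s)}\tens\cL_{r,p}$ surjects onto $\cL_{r,s}$. Some indecomposable summand $\cP_{r,s}$ also surjects onto $\cL_{r,s}$. Its endomorphism ring is local by Fitting's lemma, so it is a projective cover.

Every module in $\cO_c^0$ is now a quotient of a finite direct sum of modules $\cP_{r,s}$. Hence $\cO_c^0$ consists exactly of the subquotients of finite direct sums of tensor powers of $\cX$. These powers are self-contragredient, so $\cO_c^0$ is closed under duals and is a ribbon tensor subcategory.
\end{proof}

\begin{prop}\label{prop:P}
We have $\cP_{r,p}=\cL_{r,p}$, and for $1\leq s\leq p-1$,
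\begin{equation}\label{eqn:Pclass}
\langle\cP_{r,s}\rangle=(\chi_s+\chi_{2p-s})\langle\cL_{r,1}\rangle.
\end{equation}
For $s\leq p-1$, the module $\cP_{r,s}$ is self-contragredient, with head and socle $\cL_{r,s}$ and heart $\cL_{r-1,p-s}\oplus\cL_{r+1,p-s}$.
\end{prop}
\begin{proof}
We have seen that $\cL_{r,p}$ is projective. The multiplicity of $\cP_{k,\ell}$ as a summand of the projective module $\cX\tens\cP_{r,s}$ is
\begin{equation*}
\dim\Hom(\cX\tens\cP_{r,s},\cL_{k,\ell})=\dim\Hom(\cP_{r,s},\cX\tens\cL_{k,\ell}).
\end{equation*}
This is the multiplicity of $\cL_{r,s}$ as a composition factor of $\cX\tens\cL_{k,\ell}$. So Theorem \ref{thm:X} and Proposition \ref{prop:Q} give, for $2\leq s\leq p$,
\begin{equation*}
\cX\tens\cP_{r,s}\cong\begin{cases}
\cP_{r,p-1}&\text{if }s=p,\\
\cP_{r,p-2}\oplus\cP_{r,p}\oplus\cP_{r,p}&\text{if }s=p-1,\\
\cP_{r,s-1}\oplus\cP_{r,s+1}&\text{if }s\leq p-2.
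\end{cases}
\end{equation*}
By induction, $\langle\cP_{r,p-j}\rangle=(z^j+z^{-j})\langle\cL_{r,p}\rangle$ for $1\leq j\leq p-1$. With \eqref{eqn:chi} and \eqref{eqn:Lclass}, this proves \eqref{eqn:Pclass}.

Taking contragredients is a ring automorphism of $G^\oplus$ that fixes the right side of \eqref{eqn:Pclass}. So $\cP_{r,s}$ is self-contragredient, and its socle, like its head, is $\cL_{r,s}$. Since $\chi_s+\chi_{2p-s}=2\chi_s+(z^p+z^{-p})\chi_{p-s}$, Proposition \ref{prop:r} gives
\begin{equation*}
[\cP_{r,s}]=2[\cL_{r,s}]+[\cL_{r-1,p-s}]+[\cL_{r+1,p-s}].
\end{equation*}
The heart is then semisimple by Lemma \ref{lem:ss}.
\end{proof}

\section{Tensor product formulas}\label{sec:formulas}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By \eqref{eqn:chi}, \eqref{eqn:Lclass} and Proposition \ref{prop:r},
\begin{equation*}
\langle\cL_{r,s}\tens\cL_{r',s'}\rangle=\chi_s\chi_{s'}\langle\cL_{r,1}\tens\cL_{r',1}\rangle=\sum_{k\in I(r,r')}\ \sum_{\ell\in I(s,s')}\chi_\ell\,\langle\cL_{k,1}\rangle.
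\end{equation*}
Fix $k$. If $s+s'\leq p$, then every $\ell\in I(s,s')$ is less than $p$ and contributes $\langle\cL_{k,\ell}\rangle$.

If $s+s'>p$, then $|s-s'|+1\leq2p+1-s-s'\leq p$, and the elements of $I(s,s')$ from $2p+1-s-s'$ to $s+s'-1$ are symmetric about $p$. By Proposition \ref{prop:P}, each pair $\{\ell,2p-\ell\}$ among them with $\ell<p$ contributes $\langle\cP_{k,\ell}\rangle$. The element $\ell=p$, if present, contributes $\langle\cL_{k,p}\rangle=\langle\cP_{k,p}\rangle$. The remaining elements satisfy $\ell\leq2p-1-s-s'$, and each contributes $\langle\cL_{k,\ell}\rangle$.

In both cases, the two sides of the formula in Theorem \ref{thm:main}(3) have the same class in $G^\oplus$. They are therefore isomorphic.
\end{proof}

\end{document}
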